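\documentclass[10pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{remark}[thm]{Remark}
\newcommand{\bb}[1]{\mathbb{#1}}
\newcommand{\cl}[1]{\mathcal{#1}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title{A Direct Reduction of Paving to Triangular Operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
It is known that the problem of paving operators with zero diagonal reduces
to that of paving strictly upper triangular operators. We derive this
reduction from a single algebraic identity, which shows that every
self-adjoint contraction $H$ with zero diagonal satisfies
$H-H^2\le W+W^*$ for an explicit strictly upper triangular contraction $W$.
The same inequality gives the theorems of Paulsen and Raghupathi for a single
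pure state and for Toeplitz operators, along with an explicit relation
between the paving numbers.
\end{abstract}

\maketitle

\section{Introduction}

The work of Anderson \cite{An1,An2} turned the Kadison-Singer problem
\cite{KS}, on extending pure states of the diagonal operators, into a problem
about paving matrices. Casazza and Tremain \cite{CT} showed that it is enough
to pave triangular matrices. Their proof combines a partition argument with
the Gram-Schmidt process, and relies on the equivalence of paving with the
$R_\epsilon$-conjecture. Paulsen and Raghupathi \cite{PR} found a shorter
proof, the simplest earlier one that we know, and a finer theorem, which
treats each pure state separately. Following Blecher and Labuschagne
\cite{BL}, they factor positive invertible operators into invertible
triangular ones \cite{Ar} and compare two states by Hoffman's differentiation
argument \cite{Ho}. They then pass from states to pavings by compactness, and
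to uniform pavings by a direct sum argument. As they point out, this leaves
no evident bound for the general paving number in terms of the triangular one.

We replace this chain by the inequality $H-H^2\le W+W^*$, which is proved by
completing a square. Compressing it turns pavings of triangular operators
directly into pavings of $H$. Thus the reduction (Lemma~\ref{key} and
Theorem~\ref{main}) needs no factorization theorem, no criterion for positive
operators, no states and no compactness. The uniform and Toeplitz versions
follow in the same way, with explicit bounds. We also prove the theorem of
\cite{PR} for a single pure state, including the facts about state extensions
that it requires.

The operator $W$ is a Cayley transform, and the reason that it is contractive
is the classical one that relates Carath\'eodory functions to Schur
functions. Such transforms are used in Helson's proof of the weak type
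inequality for conjugate functions, and in its extension to subdiagonal
algebras by Randrianantoanina \cite{Ra}. The idea of perturbing the identity
and discarding a second order term comes from Hoffman's argument. We have not
found the inequality above, or this use of it, in the literature.

Marcus, Spielman and Srivastava \cite{MSS} have solved the Kadison-Singer
problem (see \cite{Ba} for a recent simpler proof), and the optimal order of
the paving numbers is known \cite{RS}. So all of the equivalent conditions
below are true. Our subject is the reduction itself, and we use none of these
results.

\section{Paving Results}

We regard operators on $\ell^2(\bb N)$ as matrices with respect to the
standard basis $\{e_n\}$. We write $\cl D$ for the diagonal operators, $E(X)$
for the diagonal part of $X$, and $\cl T_0(\bb N)$ for the bounded operators
that are {\bf strictly upper triangular}, that is, whose entries vanish on and
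below the diagonal. For $A\subseteq\bb N$, let $P_A$ be the projection onto
$\ell^2(A)$.

An {\bf $r$-paving} is a partition $\{A_1,\dots,A_r\}$ of $\bb N$, with empty
pieces allowed. It {\bf paves $X$ to within $\epsilon$} if
$\|P_{A_i}XP_{A_i}\|\le\epsilon$ for all $i$, and $X$ is {\bf pavable} if it
has such a paving for every $\epsilon>0$. Refining a paving does not increase
these norms. Two $r$-pavings have a common refinement with $r^2$ pieces, so
the pavable operators form a linear space.

\begin{lemma}\label{key}
Let $H=H^*\in B(\ell^2(\bb N))$ with $E(H)=0$ and $\|H\|\le1$. Then there is
$W\in\cl T_0(\bb N)$ with $\|W\|\le1$ and
$$H-H^2\le W+W^*.$$
\end{lemma}

\begin{proof}
Let $U$ be the part of the matrix of $H$ above the diagonal. It may be
unbounded, but it acts nilpotently on each space
$\operatorname{span}\{e_1,\dots,e_n\}$. Hence
$$W=U(I+U)^{-1}=U-U^2+U^3-\cdots$$
is defined on finitely supported vectors, is strictly upper triangular, and
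satisfies $W=U(I-W)$.

For finitely supported $x$, put $y=(I-W)x$, so that $Uy=Wx$ and $x=y+Uy$.
Since $2\re\langle Uy,y\rangle=\langle Hy,y\rangle$, we have
$$\|x\|^2=\langle(I+H)y,y\rangle+\|Wx\|^2.$$
As $I+H\ge0$, this shows that $W$ extends to a contraction, and that
$$I=(I-W)^*(I+H)(I-W)+W^*W.$$
Multiplying out and completing the square gives
\begin{align*}
W+W^*&=H-W^*H-HW+W^*W+W^*(I+H)W\\
&=H-H^2+(W-H)^*(W-H)+W^*(I+H)W,
\end{align*}
and the last two terms are positive.
\end{proof}

\begin{thm}\label{main}
If every operator in $\cl T_0(\bb N)$ is pavable, then so is every operator
with zero diagonal.
\end{thm}

\begin{proof}
By linearity it is enough to pave an operator $H$ as in the lemma. Let
$0<\epsilon\le1$. Apply the lemma to $\epsilon H$ and to $-\epsilon H$, and
divide by $\epsilon$. Since $H^2\le I$, we obtain $T_+,T_-\in\cl T_0(\bb N)$
with
\begin{equation}\label{order}
\pm H\le\epsilon I+T_\pm+T_\pm^*,\qquad\|T_\pm\|\le1/\epsilon.
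\end{equation}
Compressing these two inequalities shows that, for every $A\subseteq\bb N$,
\begin{equation}\label{norm}
\|P_AHP_A\|\le\epsilon+2\max\{\|P_AT_+P_A\|,\|P_AT_-P_A\|\}.
\end{equation}
Now pave $T_+$ and $T_-$ to within $\epsilon$. The common refinement paves
$H$ to within $3\epsilon$.
\end{proof}

The hypothesis of the theorem was used only in the last step, so
\eqref{order} and \eqref{norm} are available for every self-adjoint
contraction with zero diagonal.

\begin{remark}
The norms in \eqref{order} must be allowed to grow. If $T_+$ stays bounded as
$\epsilon\to0$, it has a weak operator cluster point $T\in\cl T_0(\bb N)$.
Then $T+T^*-H$ is positive with zero diagonal, hence zero, and so the
triangular truncation of $H$ is bounded. As is well known, this fails for
some $H$.
\end{remark}

Next we consider one pure state at a time. Each point $\omega\in\beta\bb N$
corresponds to an ultrafilter $\mathfrak U(\omega)$ on $\bb N$, and the pure
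states of $\cl D$ are the functionals $s_\omega$ that take the limit of the
diagonal entries along $\mathfrak U(\omega)$. One state extension of
$s_\omega$ is always $s_\omega\circ E$. For self-adjoint $H$, put
$$\ell_{s_\omega}(H)=\sup\{s_\omega(D):D=D^*\in\cl D,\ D\le H\}.$$

The following result is \cite[Theorem~2.11]{PR}. Its substance is that (ii)
implies (i), and this is now immediate from \eqref{order}. The remaining
implications belong to Anderson's correspondence between extensions and
compressions \cite{An1,An2}, and we supply the standard arguments for them.

\begin{thm}\label{point}
For each $\omega\in\beta\bb N$, these conditions are equivalent:
\begin{itemize}
\item[(i)] $s_\omega$ has only one state extension to $B(\ell^2(\bb N))$,
\item[(ii)] $\ell_{s_\omega}(T+T^*)=0$ whenever $T\in\cl T_0(\bb N)$,
\item[(iii)] given $T\in\cl T_0(\bb N)$ and $\epsilon>0$, some
$A\in\mathfrak U(\omega)$ satisfies
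$-\epsilon P_A\le P_A(T+T^*)P_A\le\epsilon P_A$,
\item[(iv)] given $T\in\cl T_0(\bb N)$ and $\epsilon>0$, some
$A\in\mathfrak U(\omega)$ satisfies $\|P_ATP_A\|<\epsilon$.
\end{itemize}
\end{thm}

\begin{proof}
Assume (ii), and let $s$ be a state extending $s_\omega$. For
$T\in\cl T_0(\bb N)$ we have $s(T+T^*)\ge\ell_{s_\omega}(T+T^*)=0$, and
replacing $T$ by $-T$ gives $s(T+T^*)=0$. Applying $s$ to \eqref{order}
yields $|s(H)|\le\epsilon$ for all $0<\epsilon\le1$. So $s$ vanishes on the
operators with zero diagonal, which means that $s=s_\omega\circ E$. This
proves (i).

Assume (i). For self-adjoint $H$, let
$$q(H)=\inf_{A\in\mathfrak U(\omega)}
\sup\{\langle Hx,x\rangle:x\in\ell^2(A),\ \|x\|=1\}.$$
Since $\mathfrak U(\omega)$ is closed under finite intersections, $q$ is
sublinear. Given $H$, the Hahn-Banach theorem provides a real linear
functional $f\le q$ on the self-adjoint operators with $f(H)=q(H)$. For
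$K\ge0$ we have $f(-K)\le q(-K)\le0$, and for $D=D^*\in\cl D$ we have
$\pm f(D)\le q(\pm D)=\pm s_\omega(D)$. So the complexification of $f$ is a
state extending $s_\omega$, and (i) gives $q(H)=s_\omega(E(H))$. Thus, for
$T\in\cl T_0(\bb N)$, $q$ vanishes at $\pm\re T$ and $\pm\im T$. Intersecting
four sets, we find $A\in\mathfrak U(\omega)$ on which the compressions of
$\re T$ and $\im T$ have norm less than $\epsilon/2$. This proves (iv).

Condition (iv), with $\epsilon/2$ in place of $\epsilon$, gives (iii).

Lastly, assume (iii) and let $H=T+T^*$ with $T\in\cl T_0(\bb N)$. A diagonal
$D\le H$ satisfies $D\le E(H)=0$, so $\ell_{s_\omega}(H)\le0$. Given
$\epsilon>0$, choose $A$ as in (iii) and put $C=\|H\|+\|H\|^2/\epsilon$. For
$u\in\ell^2(A)$ and $v\perp\ell^2(A)$,
\begin{align*}
\langle H(u+v),u+v\rangle
&\ge-\epsilon\|u\|^2-2\|H\|\|u\|\|v\|-\|H\|\|v\|^2\\
&\ge-2\epsilon\|u\|^2-C\|v\|^2.
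\end{align*}
Hence $H\ge-2\epsilon P_A-C(I-P_A)$. Since $s_\omega(P_A)=1$, we get
$\ell_{s_\omega}(H)\ge-2\epsilon$, and (ii) follows.
\end{proof}

The next two statements are the forms given in
\cite[Corollaries~2.12 and~2.13]{PR} of the theorem of \cite{CT}.

\begin{cor}
These conditions are equivalent:
\begin{itemize}
\item[(i)] every pure state of $\cl D$ has only one state extension to
$B(\ell^2(\bb N))$,
\item[(ii)] $T+T^*$ is pavable for every $T\in\cl T_0(\bb N)$,
\item[(iii)] every $T\in\cl T_0(\bb N)$ is pavable.
\end{itemize}
\end{cor}

\begin{proof}
A paving of $T$ also paves $T^*$, so (iii) implies (ii). An ultrafilter
contains a piece of each paving, so (ii) implies (i) by Theorem~\ref{point}.
Assume (i), and fix $T\in\cl T_0(\bb N)$ and $\epsilon>0$. By the same
theorem, the closures of the sets $A$ with $\|P_ATP_A\|<\epsilon$ cover the
compact space $\beta\bb N$. These closures are open, so finitely many such
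sets $A$ cover $\bb N$. Removing their overlaps gives a paving of $T$ to
within $\epsilon$.
\end{proof}

\begin{cor}\label{uniform}
These conditions are equivalent:
\begin{itemize}
\item[(i)] for each $\epsilon>0$ there is an integer $r_1(\epsilon)$ such
that every self-adjoint $H$ with $E(H)=0$ has an $r_1(\epsilon)$-paving to
within $\epsilon\|H\|$,
\item[(ii)] for each $\epsilon>0$ there is an integer $r_2(\epsilon)$ such
that every $T\in\cl T_0(\bb N)$ has an $r_2(\epsilon)$-paving to within
$\epsilon\|T\|$.
\end{itemize}
For $0<\epsilon\le1$, the least such integers satisfy
\begin{equation}\label{bounds}
r_1(3\epsilon)\le r_2(\epsilon^2)^2,\qquad
r_2(2\epsilon)\le r_1(\epsilon)^2.
\end{equation}
\end{cor}

\begin{proof}
Assume (ii), and normalize $H$ so that $\|H\|=1$. Each of the operators
$T_\pm$ in \eqref{order} has an $r_2(\epsilon^2)$-paving to within
$\epsilon^2\|T_\pm\|\le\epsilon$. By \eqref{norm}, the common refinement
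paves $H$ to within $3\epsilon$.

Assume (i). Then $\re T$ and $\im T$ have $r_1(\epsilon)$-pavings to within
$\epsilon\|T\|$, and the common refinement paves $T$ to within
$2\epsilon\|T\|$.
\end{proof}

We close with \cite[Theorem~2.14]{PR}. The {\bf Toeplitz operator} with
symbol $f\in L^\infty(\bb T)$ is $T_f=(\hat f(i-j))$. A bounded operator has
this form exactly when its matrix is constant along each diagonal \cite{BH}.
Let $H_0^\infty(\bb T)$ consist of the symbols with $\hat f(n)=0$ for
$n\le0$. The operators with these symbols are precisely the adjoints of the
Toeplitz operators in $\cl T_0(\bb N)$.

\begin{thm}
These conditions are equivalent:
\begin{itemize}
\item[(i)] for each $\epsilon>0$ there is an integer $r_1(\epsilon)$ such
that every self-adjoint $T_h$ with $\hat h(0)=0$ has an
$r_1(\epsilon)$-paving to within $\epsilon\|T_h\|$,
\item[(ii)] for each $\epsilon>0$ there is an integer $r_2(\epsilon)$ such
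that every $T_f$ with $f\in H_0^\infty(\bb T)$ has an $r_2(\epsilon)$-paving
to within $\epsilon\|T_f\|$.
\end{itemize}
The least such integers again satisfy \eqref{bounds}.
\end{thm}

\begin{proof}
An operator and its adjoint have the same pavings, so (ii) may be read as a
statement about the Toeplitz operators in $\cl T_0(\bb N)$. Products of upper
triangular Toeplitz matrices are Toeplitz. Hence, if $H$ is Toeplitz in
Lemma~\ref{key}, then so are $U$ and $W=U-U^2+\cdots$, and therefore so are
the operators $T_\pm$ in \eqref{order}. Real and imaginary parts of Toeplitz
operators are also Toeplitz. The proof of Corollary~\ref{uniform} now applies
without change.
\end{proof}

\end{document}
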